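\documentclass[reqno,oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,array,enumitem,geometry,hyperref}
\setlist[enumerate]{leftmargin=*,label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\SA}{\mathfrak{SA}}
\newcommand{\uD}{\underline{D}}
\newcommand{\ux}{\underline{x}}
\newcommand{\ts}{\widetilde{\sigma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\mathsf{d}}
\newcommand{\ax}{\mathsf{x}}

\begin{document}

\title[A short classification for the dihedral Dunkl--Dirac algebra]
{A short classification of the finite-dimensional representations of the
dihedral Dunkl--Dirac symmetry algebra}
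\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite-dimensional irreducible representations of the symmetry algebra of
the dihedral Dunkl--Dirac operator were listed by De Bie, Langlois-R\'emillard,
Oste and Van der Jeugt. We give a short proof of the classification. The algebra
is presented by a commutative subalgebra and two further generators that reflect
its weights, and each irreducible representation is rebuilt from one weight
space of dimension at most two. The resulting conditions for existence and for
unitarity are necessary and sufficient. They show that the published list needs
corrections, which we supply: one family has twice the stated dimension, and
some families are missing.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this article is to classify, by a short argument, the
finite-dimensional irreducible representations of the Dunkl--Dirac symmetry
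algebra $\SA_m$ of the reflection group $W=\ZZ_2\times D_{2m}$, and to decide
which of them are unitary. This is the subject of Theorems~4.1 and~4.2
of~\cite{DLOV}. All references to that paper are to its arXiv text.

Replacing the derivatives in the Dirac operator by Dunkl operators~\cite{Dunkl}
breaks the rotation symmetry, but a deformation of the total angular momentum
algebra survives~\cite{DOV}. For $W=\ZZ_2^3$ it leads to the Bannai--Ito
algebra~\cite{DGV}. Its representations were studied with ladder operators for
$S_3$ in~\cite{DOVS3} and for $\ZZ_2\times D_{2m}$ in~\cite{DLOV}. The same
method was later used for the negative Clifford signature~\cite{LR} and for
products of two dihedral groups~\cite{DLO}.

The proof in~\cite{DLOV} expands the square of the central symmetry into 49
terms, factorises a quartic product of ladder operators, determines the spin
representations of $W$, and then goes through the cases separately for odd and
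even $m$. We need none of these steps. We replace the ladder operators by a
single element $X$ satisfying
\[
 hX+Xh=2bt,\qquad h^2+X^2=b^2+t^2,
\]
where $h$ is a shifted component of the angular momentum, and $b$ and $t$ are
scalars on each weight space. Together with one reflection, $X$ arranges the
weights of an irreducible representation along a path. The representation is
determined by the weight space at an end of this path.

The theorems of~\cite{DLOV} cannot be proved exactly as printed, because parts of
them are false. The representations in their Case~II do not exist in the stated
dimension, their list is incomplete, and several entries need adjusting. We give
explicit counterexamples. What we prove is the corrected classification, for all
$m\geq2$ and all values of the multiplicity function. We also show that our
relations are defining relations, which is needed to know that the matrices we
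construct represent $\SA_m$ itself.

Several ideas are borrowed. The relations of Proposition~\ref{prop:rel} are
known~\cite{DOV,DLOV}, and we derive them with the projection introduced by
Oste~\cite{Oste}. Our presentation is modelled on the link between the
Bannai--Ito algebra and a degenerate double affine Hecke algebra~\cite{GVZ}, and
the proof that it is complete is a symbol argument of the kind used
in~\cite{FH}. The operator $\Phi$ below is the usual intertwiner of a graded Hecke
algebra~\cite{Lusztig}. Recovering a simple module from one weight space is a
standard principle~\cite{DFO}. For the Bannai--Ito algebra, Huang~\cite{Huang}
found irreducible modules with non-diagonalisable generators, and the same
phenomenon occurs here.

Section~\ref{sec:op} fixes the notation. Section~\ref{sec:alg} gives the
presentation of $\SA_m$ (Proposition~\ref{prop:pres}). Section~\ref{sec:rep}
states and proves the classification (Theorems~\ref{thm:main}
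and~\ref{thm:tables}). Section~\ref{sec:compare}, which is not needed for the
proof, recovers the correct entries of the tables of~\cite{DLOV} and amends the
others.

\section{The dihedral Dunkl--Dirac operator}\label{sec:op}

\subsection{Dunkl operators and the Dirac operator}

Let $W$ be a finite reflection group of $\RR^3$, with unit positive roots
$\alpha=(\alpha^1,\alpha^2,\alpha^3)\in R_+$, reflections $\sigma_\alpha$, and a
$W$-invariant function $\kappa$ on the roots. The Dunkl operators
\[
 \cD_j=\partial_{x_j}+\sum_{\alpha\in R_+}\kappa(\alpha)\,
 \frac{\alpha^j}{\langle\alpha,x\rangle}\,(1-\sigma_\alpha)
\]
commute with each other, transform under $W$ like the coordinates, and satisfy
\begin{equation}\label{eq:Dx}
 [\cD_j,x_k]=\delta_{jk}+2\sum_{\alpha\in R_+}\kappa(\alpha)\alpha^j\alpha^k\sigma_\alpha .
\end{equation}
Let $\cA$ be the algebra generated by $W$, the $x_j$ and the $\cD_j$. By the
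Poincar\'e--Birkhoff--Witt theorem~\cite{EG}, filtering $\cA$ by the degree in
the $\cD_j$ gives the associated graded algebra $\CC[x,y]\rtimes W$, where $y_j$
is the symbol of $\cD_j$.

Let $Cl(3)$ be the Clifford algebra with $\{e_j,e_k\}=2\delta_{jk}$, and write
$e_v=\sum_jv^je_j$. The element $\omega=-ie_1e_2e_3$ is central, $\omega^2=1$,
and $e_je_k=i\omega e_l$ when $(j,k,l)$ is a cyclic permutation of $(1,2,3)$. We
work in $Cl(3)\otimes\cA$, graded by Clifford parity. The Dunkl--Dirac operator
$\uD=\sum_je_j\cD_j$ and the vector variable $\ux=\sum_je_jx_j$ generate a copy of
$\mathfrak{osp}(1|2)$~\cite{OSS}. Precisely,
\begin{equation}\label{eq:osp}
 \uD^2,\ \ux^2,\ \{\uD,\ux\}\in\cA,\qquad [\uD^2,\ux]=2\uD,\qquad[\uD,\ux^2]=2\ux .
\end{equation}

\subsection{The dihedral case}

For $m\geq 2$, the group $W=\ZZ_2\times D_{2m}$ has the positive roots
\[
 \alpha_0=(0,0,1),\qquad \alpha_j=(\sin(j\pi/m),-\cos(j\pi/m),0)\quad(1\leq j\leq m).
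\]
We write $\sigma_j=\sigma_{\alpha_j}$, $\kappa_j=\kappa(\alpha_j)$ and
$\zeta=e^{i\pi/m}$. For $j\geq1$, the value $\kappa_j$ is $\kappa_1$ if $j$ is odd
and $\kappa_m$ if $j$ is even, and $\kappa_1=\kappa_m$ when $m$ is odd.
Congruences are modulo $m$. The polynomial $t(q)=\sum_{j=1}^m\kappa_jq^j$ takes
the following values on the $m$th roots of unity:
\begin{equation}\label{eq:t}
 t(1)=\tfrac m2(\kappa_1+\kappa_m),\qquad
 t(-1)=\tfrac m2(\kappa_m-\kappa_1)\ \ (m\text{ even}),\qquad
 t(q)=0\ \ (q^2\neq1).
\end{equation}

\section{The symmetry algebra}\label{sec:alg}

\subsection{Relations for any reflection group in three dimensions}

A \emph{symmetry} is an element that supercommutes with $\uD$ and $\ux$.
Conjugation by the involution $\ts_\alpha=e_\alpha\sigma_\alpha$ sends $e_v$ to
$-e_{\sigma_\alpha v}$, so $\ts_\alpha$ is a symmetry. With
$L_{jk}=x_j\cD_k-x_k\cD_j$, put
\begin{gather*}
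 O_j=\sum_{\alpha\in R_+}\kappa(\alpha)\alpha^j\ts_\alpha,\qquad
 O_{jk}=L_{jk}+\tfrac12e_je_k+O_je_k-O_ke_j,\\
 O_{123}=\tfrac12([\uD,\ux]-1)e_1e_2e_3 .
\end{gather*}
The \emph{symmetry algebra} $\SA$ is generated by the $\ts_\alpha$, by
$O_{23},O_{31},O_{12}$ and by $O_{123}$. We use the normalisation
\[
 (J_1,J_2,J_3)=-i(O_{23},O_{31},O_{12}),\qquad \Gamma=-iO_{123},
\]
and define $O_v$ and $J_v$ by linearity in $v\in\CC^3$. Let $\ad$ and $\ax$ denote
the supercommutators with $\uD$ and $\ux$. Following~\cite{Oste}, set
$P=1-\frac12\ad\ax$.

\begin{lemma}\label{lem:P}
The map $P$ commutes with left and right multiplication by symmetries, and it
sends $Cl(3)$ to symmetries. Moreover,
\[
 P(1)=1,\qquad P(e_j)=-2O_j,\qquad P(\omega e_j)=-2J_j,\qquad P(\omega)=-2\Gamma .
\]
\end{lemma}

\begin{proof}
The first claim holds because $\ad$ and $\ax$ are odd derivations that kill
symmetries. For $a\in Cl(3)$, the relations~\eqref{eq:osp} give
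$\ad^2a=\ax^2a=0$ and $\ad\ax a=-\ax\ad a$, and then $\ad^2\ax a=2\ad a$ and
$\ax^2\ad a=-2\ax a$. Hence $\ad P(a)=\ax P(a)=0$. The values of $P$ follow by the
Leibniz rule from $\ax e_j=2x_j$, $\ad e_j=2\cD_j$ and $\ad x_j=e_j+2O_j$, and
from $\ad\ax\omega=2[\uD,\ux]\omega$.
\end{proof}

\begin{proposition}\label{prop:rel}
The element $\Gamma$ is central in $\SA$. For every root $\alpha$ and every cyclic
permutation $(j,k,l)$ of $(1,2,3)$,
\begin{gather}
 \ts_\alpha O_v\ts_\alpha=-O_{\sigma_\alpha v},\qquad
 \ts_\alpha J_v\ts_\alpha=-J_{\sigma_\alpha v},\label{eq:cov}\\
 [J_j,J_k]=iJ_l+2i\Gamma O_l+[O_j,O_k],\qquad
 \Gamma^2=\tfrac14+\sum_{r=1}^3(J_r^2-O_r^2).\label{eq:quad}
\end{gather}
\end{proposition}

\begin{proof}
Symmetries commute with $[\uD,\ux]$ and with $\omega$, so $\Gamma$ is central.
Lemma~\ref{lem:P} gives~\eqref{eq:cov}. Put
$Z=\sum_rO_re_r=\sum_\alpha\kappa(\alpha)\sigma_\alpha$. By~\eqref{eq:Dx} we have
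$[\uD,\ux]=3+2Z-2\sum_{j<k}L_{jk}e_je_k$, so
\begin{equation}\label{eq:Gamma}
 \Gamma=(1+Z)\omega-i(L_{23}e_1+L_{31}e_2+L_{12}e_3).
\end{equation}
Also $J_le_l=-iL_{jk}e_l+\frac12\omega+(O_je_j+O_ke_k)\omega$. Summing over $l$
gives the linear relation
\[
 \Gamma+\tfrac12\omega=\sum_r(J_r-O_r\omega)e_r .
\]
Multiply it on the right by $\omega$ and apply $P$. The result is
$-2\Gamma^2+\frac12=-2\sum_r(J_r^2-O_r^2)$. Multiplying on the right by $e_l$
instead gives
\[
 \Gamma e_l+\tfrac12\omega e_l=J_l-O_l\omega-iJ_j\omega e_k+iJ_k\omega e_j+iO_je_k-iO_ke_j,
\]
which $P$ turns into
$-2\Gamma O_l-J_l=J_l+2\Gamma O_l+2i[J_j,J_k]-2i[O_j,O_k]$.
\end{proof}

\subsection{A presentation in the dihedral case}

Let $W=\ZZ_2\times D_{2m}$, and write $\SA_m$ for $\SA$. Put $J_\pm=J_1\pm iJ_2$
and
\[
 \eps=\ts_0,\qquad s=\ts_m,\qquad g=-\zeta\ts_1\ts_m,\qquad
 h=J_3-\tfrac12,\qquad X=-iJ_+s .
\]
We abbreviate $b=\Gamma+\kappa_0\eps$ and $t=t(g)$. The generators used
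in~\cite{DLOV} are $O_0=h+\frac12$, $O_+=-Xs$ and $O_-=-sX$.

\begin{proposition}\label{prop:pres}
The algebra $\SA_m$ is generated by $\Gamma,h,g,\eps,s,X$, with the following
defining relations: $\Gamma$ is central; $h,g,\eps$ commute; $g^m=\eps^2=1$; and
\begin{gather}
 s^2=1,\qquad s\eps=-\eps s,\qquad sg=\zeta^2g^{-1}s,\qquad sh=-(h+1)s,\label{eq:s}\\
 X\eps=\eps X,\qquad Xg=g^{-1}X,\qquad \{h,X\}=2bt,\qquad h^2+X^2=b^2+t^2.\label{eq:X}
\end{gather}
\end{proposition}

\begin{proof}
These elements generate, since $J_+=iXs$ and $J_-=-isX$. The product
$\sigma_j\sigma_m$ is the rotation by $2\pi j/m$, and
$\ts_js=-\exp(-\frac{j\pi}me_1e_2)\sigma_j\sigma_m$. Hence $g^j=-\zeta^j\ts_js$,
and in particular $g^m=1$. By~\eqref{eq:cov}, both $g$ and $\eps$ commute with
$J_3$, and
\[
 sJ_3s=-J_3,\qquad sJ_\pm s=-J_\mp,\qquad \eps J_+\eps=-J_+,\qquad gJ_+g^{-1}=\zeta^{-2}J_+ .
\]
As $\eps$ anticommutes with $\ts_j$ for $j\geq1$, all the relations except the
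last two follow.

For these two, let $T_\pm=O_1\pm iO_2$. Then
$T_+=-i\sum_{j\geq1}\kappa_j\zeta^j\ts_j$, so $t=-iT_+s$ and $t^2=T_+T_-$.
Likewise $X^2=J_+J_-$. Since $O_3=\kappa_0\eps$ anticommutes with $T_+$, the
relations~\eqref{eq:quad} give
\[
 [J_3,J_+]=J_++2bT_+,\qquad
 J_+J_-=J_1^2+J_2^2-i[J_1,J_2]=b^2-h^2+T_+T_- .
\]
The second equation is the last relation, and the first gives
$\{h,X\}=-i[J_3,J_+]s-X=2bt$.

It remains to show that no other relation is needed. The listed relations move
$\Gamma,h,g,\eps$ to the left of $s$ and $X$, and they eliminate $s^2$ and $X^2$.
The words that remain alternate in $s$ and $X$. So the abstract algebra is spanned
by the elements
\[
 \Gamma^jh^k(Xs)^lw\quad(l\geq0),\qquad \Gamma^jh^k(sX)^lw\quad(l\geq1),
\]
where $w$ runs over the $4m$ monomials in $g,\eps,s$. We check that their symbols
in $Cl(3)\otimes(\CC[x,y]\rtimes W)$ are linearly independent. The monomials $w$
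are invertible Clifford multiples of the distinct elements of $W$, so we may take
$w=1$. The symbols of $J_1,J_2,J_3$ are the algebraically independent components
of $p=-i\,x\times y$, and by~\eqref{eq:Gamma} the symbol of $\Gamma$ is $e_p$.
Write $p_\pm=p_1\pm ip_2$. Choose any complex numbers $\gamma$, $p_3$ and
$p_+\neq0$, and set $p_-=(\gamma^2-p_3^2)/p_+$. Then $\gamma$ is an eigenvalue of
$e_p$ in the Pauli representation. A dependence among the symbols would therefore
give one among the functions $\gamma^jp_3^kp_+^l$ and
$\gamma^jp_3^k(\gamma^2-p_3^2)^lp_+^{-l}$, and these are independent.
\end{proof}

\subsection{Unitary structure}

Let $\kappa$ be real. As in~\cite{DLOV}, a representation is \emph{unitary} if it
has an inner product for which $O_0^*=O_0$, $O_\pm^*=O_\mp$,
$O_{123}^*=-O_{123}$ and $\ts_j^*=\ts_j$. Equivalently, $\Gamma,h,\eps,s,X$ are
self-adjoint and $g$ is unitary.

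\section{Finite-dimensional irreducible representations}\label{sec:rep}

A \emph{weight} is a triple of joint eigenvalues of $(h,g,\eps)$. A \emph{label}
consists of numbers $c,u\in\CC$, a residue $n$ modulo $m$ and a sign $\delta$. The
number $c$ will be the eigenvalue of $\Gamma$, and $\lambda=u-\frac12$ will be an
eigenvalue of $O_0$. For $k\in\ZZ$, put
\begin{gather*}
 h_k=u-k,\qquad g_k=\zeta^{2(n+k)},\qquad b_k=c-(-1)^k\delta\kappa_0,\qquad t_k=t(g_k),\\
 \mu_k^-=\bigl(-h_k,\ g_k^{-1},\ -(-1)^k\delta\bigr),\qquad
 \mu_k^+=\bigl(h_{k+1},\ g_{k+1},\ (-1)^k\delta\bigr).
\end{gather*}
We call the index $k$ \emph{symmetric} if $g_k^2=1$, and \emph{singular} if in
addition $h_k=0$. By~\eqref{eq:t}, $t_k=0$ unless $k$ is symmetric. Throughout, a
quotient such as $t/h$ means $0$ when $t=0$. For non-singular $k$, define
\[
 a_k(y)=(b_k^2-y^2)(1-t_k^2/y^2),\qquad a_k=a_k(h_k).
\]
Finally, let $\cE_k$ consist of the pairs $\pm(b_k,t_k)$ and, if $k$ is symmetric,
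also of the pairs $\pm(t_k,b_k)$.

\begin{theorem}[Classification]\label{thm:main}
Let $m\geq2$. Let $\kappa$ be complex, and real whenever unitarity is mentioned.
\begin{enumerate}
\item \emph{Strings.} Take a label, an integer $N\geq0$ and $\xi,\xi'\in\CC$ such
that
\begin{gather}
 (-h_0,\xi)\in\cE_0,\qquad (h_{N+1},\xi')\in\cE_{N+1},\label{eq:ends}\\
 k\text{ is non-singular and }a_k\neq0\qquad(1\leq k\leq N).\label{eq:inner}
\end{gather}
Then $\SA_m$ has an irreducible representation of dimension $2N+2$, with basis
vectors $v_k^\pm$ of weight $\mu_k^\pm$ for $0\leq k\leq N$, in which $\Gamma=c$,
$sv_k^\pm=v_k^\mp$, $Xv_0^-=\xi v_0^-$, $Xv_N^+=\xi'v_N^+$, and
\[
 Xv_{k-1}^+=\frac{b_kt_k}{h_k}v_{k-1}^++v_k^-,\qquad
 Xv_k^-=a_kv_{k-1}^+-\frac{b_kt_k}{h_k}v_k^-\qquad(1\leq k\leq N).
\]
It is unitary if and only if $c$ and $u$ are real and $a_1,\dots,a_N>0$.

\item \emph{Jordan representations.} Take a label for which $0$ is singular and
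$b_0t_0\neq0$. List the integers $k\geq1$ with $a_k=0$ in increasing order,
writing $k$ twice if $b_k^2=t_k^2=k^2$. Suppose that the list has at least two
terms, and let $d_1\leq d_2$ be the first two. Then $\SA_m$ has an irreducible
representation of dimension $2(d_1+d_2)$ with $\Gamma=c$, in which $\mu_k^\pm$ has
multiplicity two for $0\leq k<d_1$ and one for $d_1\leq k<d_2$. The element $O_0$
is not diagonalisable on it, and it is not unitary.

\item Every finite-dimensional irreducible representation of $\SA_m$ is of one of
these two kinds. The only isomorphisms between representations with different
parameters come from \emph{reversing} a string, that is, from renaming $v_k^\pm$
as a multiple of $v_{N-k}^\mp$.
\end{enumerate}
\end{theorem}

The next theorem solves~\eqref{eq:ends} and makes the conditions explicit.

\begin{theorem}[The families of strings]\label{thm:tables}
Let $\kappa_0,\kappa_1,\kappa_m>0$. Up to reversal, the labels for
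which~\eqref{eq:ends} can be satisfied are those in the following table. In Cases
\textup{I--IV}, $c=\eta u+\delta\kappa_0$ for a sign $\eta$, and we put
$\rho=\eta\delta$. In Case \textup{V}, $c$ is arbitrary.
\[
\begin{array}{l|l|l}
\text{Case}&\text{Condition}&u=\lambda+1/2\\ \hline\hline
\mathrm{I}&N+1\text{ symmetric}&N+1\pm t_{N+1}\\
\mathrm{II}&N\text{ odd}&(N+1)/2\\
\mathrm{III}&N\text{ even}&(N+1)/2-\rho\kappa_0\\
\mathrm{IV}&N\text{ even},\ \rho=-1,\ \kappa_0=(N+1)/2&\text{arbitrary}\\
\mathrm{V}&0\text{ and }N+1\text{ symmetric},\ u=\pm t_0&N+1\pm t_{N+1}\\ \hline
\end{array}
\]
Put $\beta_k=b_k^2-h_k^2$, and let $k$ range over $1,\dots,N$. The irreducibility
condition~\eqref{eq:inner} holds if and only if all $\beta_k\neq0$ and
$h_k\notin\{0,\pm t_k\}$ for all symmetric $k$. If $c$ and $u$ are real and
$|h_k|>|t_k|$ for all symmetric $k$, then the string exists and is unitary if and
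only if all $\beta_k>0$. In Cases \textup{I--IV},
\begin{equation}\label{eq:beta}
 \beta_k=\begin{cases}k(2u-k),&k\text{ even},\\
 (k+2\rho\kappa_0)(2u-k+2\rho\kappa_0),&k\text{ odd}.\end{cases}
\end{equation}
For $N\geq1$ this gives the following equivalences.
\[
\begin{array}{l|l|l}
\text{Case}&\text{all }\beta_k\neq0&\text{all }\beta_k>0\\ \hline\hline
\mathrm{I}&2u\neq k\ \ (k\text{ even}),&\text{provided }2u\geq N+1\text{:}\\
 &2\rho\kappa_0\notin\{-k,\,k-2u\}\ \ (k\text{ odd})&\rho=1\text{ or }\kappa_0\notin[1/2,\lambda]\\ \hline
\mathrm{II}&\rho=1\text{ or }2\kappa_0\notin\{1,3,\dots,N\}&\rho=1\text{ or }\kappa_0\notin[1/2,\lambda]\\ \hline
\mathrm{III}&2\kappa_0\notin\{1,3,\dots,N-1\}&\kappa_0<1/2\\ \hline
\end{array}
\]
\end{theorem}

\subsection{Preliminary results and idea of the proof}

Fix $c$. A \emph{local module} is a finite-dimensional space $V$ with commuting
operators $h,g,\eps$ such that $g^m=\eps^2=1$, and an operator $X$
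satisfying~\eqref{eq:X} with $\Gamma=c$. It is the direct sum of its generalised
weight spaces $V(\mu)$, on which $g,\eps,b,t$ are scalars. For $\mu=(y,q,e)$, put
$\bar\mu=(-y,q^{-1},e)$, and call $\mu$ \emph{singular} if $\bar\mu=\mu$. The
scalars $b$ and $t$ are the same at $\mu$ and at $\bar\mu$.

In a representation of $\SA_m$, the relations~\eqref{eq:s} show that $s$ exchanges
$V(\mu_k^-)$ and $V(\mu_k^+)$. On the other hand $\mu_k^-=\overline{\mu_{k-1}^+}$.
At this weight $b=b_k$ and $t=t_k$, and it is singular exactly when the index $k$
is. The next lemma therefore arranges the weights along a path
\[
 \mu_0^-\overset{s}{\longleftrightarrow}\mu_0^+
 \overset{X}{\longleftrightarrow}\mu_1^-
 \overset{s}{\longleftrightarrow}\mu_1^+
 \overset{X}{\longleftrightarrow}\cdots .
\]
If $1,\dots,N$ are non-singular, then the weights $\mu_k^\pm$ with $0\leq k\leq N$
are distinct. Indeed, $\mu_j^+=\mu_k^-$ forces $(j+k+1)/2$ to be a singular
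integer.

\begin{lemma}\label{lem:Phi}
Let $V$ be a local module. If $\mu$ is singular, then $X$ preserves $V(\mu)$.
Otherwise $X=bt/h+\Phi$ on $V(\mu)\oplus V(\bar\mu)$, where $\Phi$ maps each
summand to the other and
\begin{equation}\label{eq:Phi}
 \Phi h=-h\Phi,\qquad \Phi^2=(b^2-h^2)(1-t^2/h^2).
\end{equation}
Conversely, any such $\Phi$ defines an operator $X$ satisfying~\eqref{eq:X}.
\end{lemma}

\begin{proof}
We have $[h^2,X]=[h,\{h,X\}]=0$. For singular $\mu$, the space $V(\mu)$ is a joint
generalised eigenspace of $h^2,g,\eps$ on which $g=g^{-1}$, so $X$ preserves it.

For non-singular $\mu$, either $t=0$, or else $g=g^{-1}$ and $h$ is invertible on
$V(\mu)\oplus V(\bar\mu)$. So $\Phi=X-bt/h$ is defined there. The first three
relations in~\eqref{eq:X} say that $\Phi\eps=\eps\Phi$, $\Phi g=g^{-1}\Phi$ and
$\Phi h=-h\Phi$. In particular $\Phi$ maps each summand to the other. Then
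$X^2=\Phi^2+b^2t^2/h^2$, so the fourth relation is the formula for $\Phi^2$.
\end{proof}

An \emph{end} is an irreducible local module that has only one weight.

\begin{lemma}\label{lem:ends}
Up to isomorphism, the ends of weight $\mu_0^-$ are the lines on which $X=\xi$
with $(-h_0,\xi)\in\cE_0$ and, if $0$ is singular and $b_0t_0\neq0$, the plane with
\begin{equation}\label{eq:plane}
 h=\begin{pmatrix}0&2b_0t_0\\0&0\end{pmatrix},\qquad
 X=\begin{pmatrix}0&b_0^2+t_0^2\\1&0\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
On a line, the relations~\eqref{eq:X} read $(h\pm\xi)^2=(b\pm t)^2$ for both
signs, together with $\xi=0$ if $g^2\neq1$. The solutions are those listed in
$\cE_0$. If the weight is non-singular, then $X=bt/h$ by Lemma~\ref{lem:Phi}, so
an eigenvector of $h$ spans the end. If it is singular, take $w\neq0$ with $hw=0$.
Then $hXw=2btw$ and $X^2w=(b^2+t^2)w$, so $w$ and $Xw$ span the end. If $bt=0$,
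then $h=0$ and an eigenvector of $X$ spans the end. If $bt\neq0$, we
obtain~\eqref{eq:plane}. These matrices satisfy~\eqref{eq:X}, and they have no
common eigenvector.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $U$ be an end of weight $\mu_0^-$, and write $\nu$ for the action of $h$ on
$U$. Define subspaces
\[
 U_0=U,\qquad U_k=a_k(\nu+k)\,U_{k-1}\subseteq U_{k-1}.
\]
We say that $U$ \emph{terminates at $N$} if $1,\dots,N+1$ are non-singular and
$U_N\neq0=U_{N+1}$. In that case take two copies $U_k^\pm$ of each $U_k$, of weight
$\mu_k^\pm$, and form $L(U)=\bigoplus_{k=0}^N(U_k^-\oplus U_k^+)$. Let $\Gamma$ act
by $c$, and let $s$ exchange the two copies. Let $h$ act by $\nu+k$ on $U_k^-$ and
by $-\nu-k-1$ on $U_k^+$. On $U_0^-=U$, keep the given operator $X$. On
$U_{k-1}^+\oplus U_k^-$, for $1\leq k\leq N+1$, put $X=bt/h+\Phi$, where
\[
 \Phi\colon U_{k-1}^+\to U_k^-\ \text{ is }\ a_k(\nu+k),\qquad
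 \Phi\colon U_k^-\to U_{k-1}^+\ \text{ is the inclusion}.
\]

\begin{proposition}\label{prop:L}
The spaces $L(U)$ are irreducible representations of $\SA_m$. Every
finite-dimensional irreducible representation is isomorphic to one of them.
\end{proposition}

\begin{proof}
The relations~\eqref{eq:s} and~\eqref{eq:Phi} hold by construction, so $L(U)$ is a
representation by Lemma~\ref{lem:Phi} and Proposition~\ref{prop:pres}. A non-zero
submodule contains a weight vector. The maps along the path towards $U_0^-$ are
injective, so the submodule meets the end $U_0^-$, and hence contains it. The maps
away from $U_0^-$ are surjective, so the submodule is all of $L(U)$.

Now let $V$ be finite-dimensional and irreducible, so that $\Gamma$ acts by a
scalar $c$. If $V$ has a singular weight, let $\mu$ be one. If not, let
$\mu=(y,q,e)$ be a weight with $\operatorname{Re}y$ minimal. In the second case
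$V(\bar\mu)=0$, because $h$ has the eigenvalue $y-1$ on $sV(\bar\mu)$. In both
cases $X$ preserves $U=V(\mu)$.

Choose the label so that $\mu=\mu_0^-$, and put $V_k=V(\mu_k^-)$. Let $N+1$ be the
first positive index with $V_{N+1}=0$. No $k$ in $\{1,\dots,N+1\}$ is singular.
Otherwise $\mu_{k-1}^+$ would be a singular weight of $V$, our choice of $\mu$
would give $u=0$, and then $h_k\neq0$. By Lemma~\ref{lem:Phi} we therefore have
maps $F=\Phi s\colon V_{k-1}\to V_k$ and $E=s\Phi\colon V_k\to V_{k-1}$ for
$1\leq k\leq N+1$, with
\[
 hF=F(h+1),\qquad Eh=(h+1)E,\qquad EF=a_k(h+1)\ \text{ on }V_{k-1}.
\]

Suppose that $h$-stable subspaces $V_k'\subseteq V_k$ are preserved by $E$ and
$F$, and that $V_0'$ is preserved by $X$. Then
$\bigoplus_{k=0}^N(V_k'\oplus sV_k')$ is a submodule of $V$. We use this twice.
First take $V_k'=F^kU'$, where $U'$ is a non-zero local submodule of $U$. It
follows that $U$ is an end, that $V_k=F^kU$, and that $V$ is the sum of the $V_k$
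and the $sV_k$. Next take $V_k'=V_k\cap\ker E^k$. Since $V_0'=0$, this submodule is
zero, so $E^k$ is injective on $V_k$.

Thus $E^k$ identifies $V_k$ with
\[
 E^kF^kU=a_1(\nu+1)\cdots a_k(\nu+k)\,U=U_k\qquad(0\leq k\leq N+1).
\]
Under this identification $h$ becomes $\nu+k$, the map $E$ becomes the inclusion,
and $F$ becomes $a_k(\nu+k)$. Hence $U$ terminates at $N$ and $V\cong L(U)$.
\end{proof}

We now read off the theorem.

(i) The formulas satisfy~\eqref{eq:X} on each plane
$\langle v_{k-1}^+,v_k^-\rangle$ by Lemma~\ref{lem:Phi}. They satisfy it on the
lines $\CC v_0^-$ and $\CC v_N^+$ by the computation for lines in
Lemma~\ref{lem:ends}. So they define a representation. It is irreducible because
its weights are distinct and the $a_k$ are non-zero.

If it is unitary, then $c$ and $u$ are real and the basis is orthogonal. Assume
this much. Then all matrix entries of $X$ are real, and $s$ and $X$ are
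self-adjoint exactly when
\[
 \|v_k^+\|^2=\|v_k^-\|^2\quad(0\leq k\leq N),\qquad
 \|v_k^-\|^2=a_k\|v_{k-1}^+\|^2\quad(1\leq k\leq N).
\]
These equations have a positive solution if and only if all $a_k>0$.

(ii) Let $U$ be the plane~\eqref{eq:plane}. Here $u=0$, so no $k\geq1$ is
singular, and $\nu\neq0=\nu^2$. The order of vanishing of $a_k(y)$ at $y=k$ is the
number of times that $k$ is listed. Hence $U_k=\nu^rU$, where $r$ is the number of
terms of the list that are at most $k$. So $U$ terminates if and only if the list
has at least two terms, and $L(U)$ then has the stated multiplicities. As $h$ is
not diagonalisable on $L(U)$, it cannot be self-adjoint.

(iii) By Proposition~\ref{prop:L} and Lemma~\ref{lem:ends}, only the
representations $L(U)$ with $U$ a line remain. Such an $L(U)$ is a string, with
$v_k^-=F^kv_0^-$. The second condition in~\eqref{eq:ends} holds because $X$
preserves the line $\CC v_N^+$. In a string, $\CC v_0^-$ and $\CC v_N^+$ are the
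only weight spaces preserved by $X$, so the string determines its parameters up to
reversal. A Jordan representation has the single singular weight $\mu_0^-$, so it
determines its label. \qed

\subsection{Proof of Theorem~\ref{thm:tables}}

Say that a pair in $\cE_k$ has type $b$ if it is $\pm(b_k,t_k)$, and type $t$
otherwise. If both pairs in~\eqref{eq:ends} have type $t$, we are in Case~V.
Otherwise we may assume, after reversal, that the first has type $b$. Then
$u=\eta b_0$ for a sign $\eta$. So $\eta b_k$ equals $u$ for even $k$ and
$u+2\rho\kappa_0$ for odd $k$, which gives~\eqref{eq:beta}. If the second pair has
type $t$, we are in Case~I. If it has type $b$, then $u-N-1=\pm b_{N+1}$. This is
Case~II for odd $N$, and Case~III or~IV for even $N$.

The two criteria follow from $a_k=\beta_k(1-t_k^2/h_k^2)$, and the second table is
read from~\eqref{eq:beta}. For its last column in Cases I and~II, note that when
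$\rho=-1$ and $k$ is odd, $\beta_k>0$ means that $2\kappa_0$ lies outside the
closed interval between $k$ and $2u-k$. For $2u\geq N+1$, all these intervals lie
in the one for $k=1$, which is $[1,2\lambda]$. \qed

\section{Comparison with the published tables}\label{sec:compare}

Let $\kappa_0,\kappa_1,\kappa_m>0$. In the notation of~\cite{DLOV} we have
$\Lambda=ic$. The values $\Lambda_1$ and $\Lambda_2$ correspond to $\eta=1$ and
$\eta=-1$, and the two rows of each table to $\rho=1$ and $\rho=-1$. The ladder
operator is $L_+=-\frac12[h,X]s$, and the coefficient $A(k)$ is
$\beta_k(h_k^2-t_k^2)$.

The spin representation $V$ of~\cite{DLOV} is $\langle v_0^+,v_0^-\rangle$. As
$\ts_1\ts_m$ acts on $v_0^+$ by $-\zeta^{2n+1}$, its index $\ell$ satisfies
$2n\equiv2\ell-1$ for odd $m$, and $n\equiv\ell+m/2$ for even $m$. For odd $m$,
the printed congruences should therefore all read $2(k+\ell)\equiv1$ or its
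negation. For even $m$, the residue $2-k-\ell$ should read $k+\ell$, including at
$k=N+1$ in the headings. We read the tables in this way.

\subsection{The entries that are recovered}

The printed conditions do not exclude a singular index. The next statement shows
that a representation still exists when there is one.

\begin{proposition}\label{prop:suff}
Take a label in Case \textup{I} or \textup{III}. Suppose that $h_k^2\neq t_k^2$
for $1\leq k\leq N$, and that $\beta_k\neq0$ for odd $k\leq N$. Then there is an
irreducible representation of dimension $2N+2$ with $\Gamma=c$ and weights
$\mu_k^\pm$, $0\leq k\leq N$, in which $L_+$ kills an eigenvector of weight
$\mu_0^+$.
\end{proposition}

\begin{proof}
By~\eqref{eq:beta}, $\beta_k$ can vanish only for even $k=2u$. If
$u\notin\{1,\dots,N\}$, then~\eqref{eq:inner} holds and we take the string.

Otherwise $t_u\neq0$, so $u$ is singular, and $b_u^2=\beta_u\neq0$. The reflection
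$k\mapsto2u-k$ preserves $b_k$, $t_k$ and $h_k^2$. From $a_0=a_{N+1}=0$ we get
$a_{2u}=a_{2u-N-1}=0$, and the second equation forces $2u\leq N+1$. If $2u\leq N$,
the first two zeros after $u$ are $2u$, which is simple, and $N+1$. If $2u=N+1$,
we are in Case~I, and the first zero $2u$ is double.

Now apply Theorem~\ref{thm:main}(ii) with the indices shifted by $u$, so that
$d_1=u$ and $d_2=N+1-u$. The weights are as claimed because
$\mu_k^\pm=\mu_{2u-1-k}^\mp$. On the weight space of $\mu_0^-=\mu_{2u-1}^+$, the
map $\Phi$ is a multiple of $\nu$. So $L_+=-h\Phi s$ kills the eigenvector of
weight $\mu_0^+$.
\end{proof}

In Case~I we have $u=N+1+\theta$ with $\theta=\frac m2(\kappa_1'+\kappa_m')$.
Here $\kappa_1'=\pm\kappa_1$ and $\kappa_m'=\pm\kappa_m$, with equal signs if $m$
is odd. The signs $(+,+)$, $(-,-)$, $(+,-)$, $(-,+)$ give the printed values
$\lambda_1,\dots,\lambda_4$ of Case~I. For the last two we assume
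$\kappa_1\geq\kappa_m$, as the proof in~\cite{DLOV} does. With $j=N+1-k$,
\eqref{eq:t} gives
\begin{equation}\label{eq:caseI}
 h_k^2-t_k^2=\begin{cases}
 j(j+2\theta),&j\equiv0,\\
 (j+m\kappa_1')(j+m\kappa_m'),&m\text{ even and }j\equiv m/2,\\
 (j+\theta)^2,&\text{otherwise}.
 \end{cases}
\end{equation}
The printed irreducibility conditions of Case~I state that these numbers, and the
$\beta_k$ with $k$ odd, are non-zero. So Proposition~\ref{prop:suff} proves those
entries. The one exception is the first row for $\lambda_4$, which omits the
condition $\kappa_0\neq k/2-u$ for odd $k$.

For unitarity, suppose that $\theta>-1$. If $m$ is even and $N\geq m/2$, suppose
also that $\kappa_1',\kappa_m'>-\frac12$. Then $h_k>|t_k|$ for $1\leq k\leq N$
by~\eqref{eq:caseI}. By Theorem~\ref{thm:tables}, the string is unitary whenever
$\rho=1$, or $\kappa_0<\frac12$, or $\kappa_0>\lambda$. The printed unitarity
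bounds of Case~I imply these assumptions, and so those entries are proved too. The
one exception is $\lambda_2$ with $m=2$, where the bounds
$\kappa_1,\kappa_m<\frac12$ should be added.

\subsection{The entries that must be changed}

\begin{enumerate}
\item \emph{Case \textup{II} has twice the printed dimension.} Take $m$ odd,
$\ell=0$ and $\delta=1$. The table asserts, for all positive $\kappa$, that there
is a two-dimensional representation with $\lambda=\frac12$ and
$\Lambda=i(1+\kappa_0)$. On the line where $\eps=1$, it would have $h=0$,
$g=-\zeta$ and $t=0$. The operator $X$ preserves this line and inverts $g$, so it
vanishes there. Then~\eqref{eq:X} gives $0=b^2=(1+2\kappa_0)^2$, which is
impossible.

The reason is that $L_-$ vanishes on the vector of $O_0$-eigenvalue $\frac12$
although $O_-$ does not. The true representation with $\lambda=M+\frac12$ is our
Case~II with $N=2M+1$, and it has dimension $4M+4$. The congruence in the printed
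heading says precisely that the index $M+1$ is non-singular. The other conditions
must be imposed for all $k\leq2M+1$.

\item \emph{Case \textup{III} has a wrong sign.} The value
$\lambda=N/2+\kappa_0\delta$ belongs to $\Lambda_2$. For $\Lambda_1$ it must be
$N/2-\kappa_0\delta$, and the conditions are then those of
Theorem~\ref{thm:tables}. In particular, if $N\geq2$ and $|h_k|>|t_k|$ for all
symmetric $k$, unitarity requires $\kappa_0<\frac12$ in both rows.

\item \emph{The list is incomplete.} If $\kappa_0=\frac12$, Case~IV with $N=0$
gives a two-dimensional irreducible representation for every $\lambda\in\CC$. The
printed tables allow only finitely many values of $\lambda$ in each dimension.

If $m$ is odd and $\kappa_1=\frac12$, Case~V with $n=0$, $u=m/2$ and $N=m-1$ gives
a unitary irreducible representation for every large real $c$.

If $m\geq3$ and $\kappa_0=\frac12$, the label $(c,u,n,\delta)=(\frac32,0,0,-1)$
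has $d_1=1$ and $d_2=2$. It gives an irreducible representation of dimension six
on which $O_0$ is not diagonalisable, contrary to the eigenbasis used
in~\cite{DLOV}.
\end{enumerate}

\section{Concluding remarks}

The classification rests on the presentation~\eqref{eq:s}--\eqref{eq:X} and on the
fact that an end has dimension at most two. The parity of $m$ enters only through
the values~\eqref{eq:t}. The positivity of $\kappa$ is used only to shorten the
tables.

We have not revisited the realisation by Dunkl monogenics in
\cite[Section~5]{DLOV}. Proposition~\ref{prop:rel} holds for every reflection group
of $\RR^3$. The later steps need an axis preserved by $W$, so they do not apply to
the irreducible groups of rank three.

\end{document}
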